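\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{The big Picard theorem for affine quotients of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an affine quotient of a bounded hyperconvex domain satisfies the theorems of Schottky and Picard, so that every holomorphic map to it from an algebraic variety is algebraic. Nothing is assumed about symmetry, curvature or linear representations of the fundamental group. The argument rests on the way the local monodromy at infinity acts on bounded holomorphic functions.
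\end{abstract}

\maketitle

\section{Introduction}

Borel \cite{Bor72} and Kobayashi--Ochiai \cite{KO71} proved the big Picard theorem for arithmetic quotients of bounded symmetric domains, using the description of their cusps given by reduction theory. No such description is available for a general bounded domain. We prove that for affine quotients none is needed.

\begin{theorem}\label{main}
Let $U$ be a smooth complex affine variety which is a quotient of a bounded hyperconvex domain $\Omega\subset\bC^n$. Then
\begin{enumerate}
\item for every regular function $F$ on $U$ and every compact set $K\subset U$, there is a constant $C$ such that all holomorphic maps $\varphi:\Delta\to U$ with $\varphi(0)\in K$ satisfy
\[ \log|F(\varphi(\zeta))|\leq \frac{C}{1-|\zeta|}\qquad (\zeta\in\Delta); \]
\item $U$ is Picard hyperbolic.
\end{enumerate}
\end{theorem}

Here $\Delta$ is the unit disk and $\Delta^*=\Delta-\{0\}$. By a quotient of $\Omega$ we mean a variety biholomorphic to $\Omega/\Gamma$, where $\Gamma$ is a group of automorphisms acting freely and properly discontinuously. The domain $\Omega$ is hyperconvex if it carries a continuous negative plurisubharmonic function tending to $0$ at the boundary. A quasi-projective variety $U$ is Picard hyperbolic if every holomorphic map $\Delta^*\to U$ extends to a holomorphic map from $\Delta$ to one, hence to any, projective compactification of $U$.

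\begin{rems}
\begin{enumerate}
\item A quotient of a bounded domain contains no entire curve, by Liouville's theorem. The conjectures of Green--Griffiths, Lang and Vojta lead one to expect that it is Picard hyperbolic whenever it is quasi-projective; see the introductions of \cite{JK20} and \cite{Den23}. Such quotients are plentiful: every point of a smooth variety has a Zariski neighborhood of this kind \cite{Gri71}. The algebraic side of the conjectures, namely that subvarieties are of (log-)general type, is studied for these quotients in \cite{BD21} and \cite{CDG19}.
\item Picard hyperbolicity is known for compact hyperbolic varieties \cite{Kwa69}, for varieties with a quasi-finite period map \cite{Den23} and for moduli spaces of polarized manifolds \cite{DLSZ}. Outside a proper subvariety, it is known in the presence of a big linear representation of the fundamental group with semisimple Zariski closure \cite{CDY22}. Holomorphic maps of maximal rank to a variety of log-general type are algebraic \cite{Sak77}. To our knowledge, the question has remained open for maps from curves to a non-compact quotient of a general bounded domain, where one has no negatively curved metric and no local system to start from.
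\item For $U=\bC-\{0,1\}$, assertion (1) is Schottky's theorem. Its order of growth cannot be improved for any non-constant $F$, as one sees on the universal cover of a punctured disk transverse to a pole of $F$.
\item Hyperconvexity only serves to ensure that no local monodromy at infinity is trivial. Under the latter condition the theorem holds for an arbitrary bounded domain.
\end{enumerate}
\end{rems}

Borel's algebraicity theorem extends accordingly.

\begin{cor}\label{borel}
Let $U$ be as in Theorem \ref{main}. Then every holomorphic map from a reduced complex algebraic variety to $U$ is algebraic.
\end{cor}

We do not know how to remove the assumption that $U$ is affine in general. A different and more classical argument removes it when the exhaustion function decays at a H\"older rate, as it does when the hyperconvexity index of \cite{Che17} is positive. This includes bounded convex domains, hence symmetric ones.

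\begin{theorem}\label{holder}
Let $\Omega\subset\bC^n$ be a bounded domain with a negative plurisubharmonic function $\rho$ such that $-\rho\leq C\dist(\cdot,\partial\Omega)^\alpha$ for some $C,\alpha>0$. Then every quasi-projective quotient of $\Omega$ is Picard hyperbolic and satisfies the conclusion of Corollary \ref{borel}.
\end{theorem}

Theorem \ref{main} will be deduced from a criterion that applies to any Galois covering. Let $X$ be a projective manifold, $D\subset X$ a simple normal crossing divisor, $U=X-D$, and $\pi:\tilde U\to U$ a Galois covering with group $\Gamma$. Write $\bH$ for the upper half-plane. Consider a holomorphic disk $g:\Delta\to X$ with $g^{-1}(D)=\{0\}$, transverse to a component $D_i$ at a smooth point of $D$. Any lift $\tilde g:\bH\to\tilde U$ of $w\mapsto g(e^{2\pi iw})$ satisfies $\tilde g(w+1)=\delta\tilde g(w)$ for some $\delta\in\Gamma$. We call such a $\delta$ a \emph{meridian} around $D_i$. The set of meridians is stable under conjugation. Finally, let $\cB$ be the set of holomorphic functions on $\tilde U$ of modulus at most $1$.

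\begin{theorem}\label{criterion}
Let $F=(F_0,\dots,F_N)$ be regular functions on $U$ such that the rational map $[F_0:\dots:F_N]$ extends to an embedding $X\hookrightarrow\bP^N$. Let $D_1,\dots,D_\ell$ be the components of $D$ along which some $F_j$ has a pole. For $x\in U$ and any $\tilde x\in\pi^{-1}(x)$, put
\[ \lambda(x)=\inf_\delta\ \sup_{h\in\cB}\ |h(\delta\tilde x)-h(\tilde x)|, \]
where $\delta$ runs through the meridians around $D_1,\dots,D_\ell$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a constant $C$ such that $\log|F(\varphi(\zeta))|\leq C/(1-|\zeta|)$ for all holomorphic maps $\varphi:\Delta\to U$ with $\lambda(\varphi(0))>\varepsilon$.
\item A holomorphic map $f:\Delta^*\to U$ extends to a holomorphic map $\Delta\to X$ provided that neither $\lambda\circ f$ nor $F\circ f$ vanishes identically.
\end{enumerate}
\end{theorem}

By Kodaira's lemma, such an $F$ exists as soon as $D$ supports a big effective divisor.

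\section{Proofs}

We attach to each $\delta\in\Gamma$ an operator $P_\delta:\cB\to\cB$. When $\delta$ is a meridian, all the functions $P_\delta h$ decay like a power of the distance to $D$ in the corresponding cusp. On the other hand, they cannot all be small at a point that $\delta$ moves appreciably. We then show that a disk on which $F$ is large contains a smaller disk lying deep inside a single cusp, and we compare the two estimates by the maximum principle.

\subsection{Preliminaries on bounded holomorphic functions}

Fix a smooth $1$-periodic function
\[ a(\theta)=\sum_{k\in\bZ}a_ke^{2\pi ik\theta} \]
whose zero set is exactly $[-\frac18,\frac18]+\bZ$, normalized so that $\sum_k|a_k|=1$. For $\delta\in\Gamma$ and $h\in\cB$ we set
\[ P_\delta h=\sum_{k\in\bZ}a_k\, h\circ\delta^k\ \in\ \cB. \]
The decay of these functions comes from the following variant of the Schwarz lemma.

\begin{lem}\label{decay}
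If $g$ is holomorphic on $\bH$ and $|g|\leq1$, then
\[ \Big|\sum_k a_k\,g(w+k)\Big|\leq |e^{2\pi iw}|^{1/8}\qquad(w\in\bH). \]
\end{lem}

\begin{proof}
Suppose first that $g$ belongs to the Hardy space $H^2(\bH)$. By the Paley--Wiener theorem, $g(w)=\int_0^\infty G(\theta)e^{2\pi i\theta w}d\theta$ with $G\in L^2$. Hence
\[ \sum_k a_k\,g(w+k)=\int_{1/8}^\infty a(\theta)G(\theta)e^{2\pi i\theta w}d\theta=e^{\pi iw/4}g_1(w) \]
with $g_1\in H^2(\bH)$. The left-hand side has modulus at most $1$, so the boundary values of $g_1$ have modulus at most $1$. Since $g_1$ is their Poisson integral, $|g_1|\leq1$.

In general, apply this to $g(w)\cdot i/(i+tw)$ with $t>0$, and let $t$ tend to $0$.
\end{proof}

The lower bound uses the fact that $\cB$ is stable under products. It is a pointwise and uniform relative of the theorem of Kamowitz and Scheinberg on the spectrum of an automorphism of a Banach algebra \cite{KS69}.

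\begin{lem}\label{lower}
For every $\varepsilon>0$ there is $\eta\in(0,1)$ with the following property. If $\delta\in\Gamma$, $x\in\tilde U$ and $h_0\in\cB$ satisfy $|h_0(\delta x)-h_0(x)|\geq\varepsilon$, then $|P_\delta h(x)|\geq\eta$ for some $h\in\cB$.
\end{lem}

\begin{proof}
For a sequence $b=(b_j)_{j\in\bZ}$ in the closed unit disk, put
\[ \Phi(b)=\sup_{p\geq1,\ j\in\bZ}\ \Big|\sum_k a_k\,b_{j+k}^{\,p}\Big|. \]
We claim that $b$ is constant if $\Phi(b)=0$.

Let $S_p$ be the distribution on $\bR/\bZ$ defined by $\langle S_p,e^{2\pi ij\theta}\rangle=b_j^{\,p}$. The condition $\Phi(b)=0$ means that $a\cdot S_p=0$ for all $p$. We may therefore regard $S_p$ as a distribution on $\bR$ supported in $[-\frac18,\frac18]$. The distributions $S_p*S_p$ and $S_{2p}$ are both supported in $[-\frac14,\frac14]$, and they take the same value on each $e^{2\pi ij\theta}$. They are thus equal.

By Titchmarsh's theorem \cite[Theorem 4.3.3]{Hor}, the convex hull of the support of a convolution of compactly supported distributions is the sum of the convex hulls of their supports. Applied to $S_1,S_2,S_4,\dots$, it shows that $S_1$ is supported in $2^{-l}[-\frac18,\frac18]$ for every $l$, hence in $\{0\}$. So $b_j$ is a polynomial in $j$. Being bounded, it is constant, and the claim is proved.

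The function $\Phi$ is lower semicontinuous for the product topology, and by the claim it is positive on the compact set $\{|b_1-b_0|\geq\varepsilon\}$. Hence $\Phi>\eta$ on this set for some $\eta\in(0,1)$. It remains to take $b_j=h_0(\delta^jx)$ and to note that $\sum_ka_kb_{j+k}^{\,p}=P_\delta h(x)$ for $h=(h_0\circ\delta^j)^p\in\cB$.
\end{proof}

\subsection{Preliminaries on meridians}

For each component $D_i$ of $D$, let $s_i$ be the canonical section of $\cO_X(D_i)$. Choose a smooth hermitian metric with $\|s_i\|\leq1$, and put $y_i=-\log\|s_i\|$. This is a smooth non-negative function on $U$. As in \cite[Proposition 2.4]{BC20}, we obtain estimates near $D$ from a one-variable inequality on the punctured disks parallel to a coordinate axis.

\begin{lem}\label{cusp}
There is $R>0$ such that, for each $i$, the open set $\{y_i\circ\pi>R\}\subset\tilde U$ carries a locally constant map $x\mapsto\delta_x$, with values in the meridians around $D_i$, satisfying
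\[ \log|P_{\delta_x}h(x)|\leq-\tfrac18\big(y_i(\pi(x))-R\big)\qquad\text{for all }h\in\cB. \]
\end{lem}

\begin{proof}
Choose finitely many coordinate polydisks $V_\alpha\simeq\Delta^n$ in which $D$ is a union of coordinate hyperplanes, $D_i=\{z_1=0\}$, and $y_i+\log|z_1|$ is bounded. We choose them so that some relatively compact open subsets $V'_\alpha\subset V_\alpha$ still cover $D_i$. For $R$ large, the $V'_\alpha$ cover $\{y_i>R\}$, and $y_i+\log|z_1|\leq R$ in each chart.

Let $x\in\tilde U$ with $y_i(\pi(x))>R$, and write $\pi(x)=(z_1,z')\in V'_\alpha$. Lift the loop $t\mapsto(e^{2\pi it}z_1,z')$, $0\leq t\leq1$, to a path starting at $x$. Its endpoint is $\delta_xx$ for a meridian $\delta_x$ around $D_i$. For fixed $\alpha$, this element is locally constant in $x$.

Let us check that it does not depend on $\alpha$ when $R$ is large. The loop bounds the disk $\{(\tau z_1,z'):|\tau|\leq1\}$, whose diameter tends to $0$ uniformly as $R\to\infty$. If $\pi(x)$ also lies in $V'_\beta$, this disk is therefore contained in $V_\beta$. It meets $D_i$ once, transversally, and misses the other components of $D$. So the loops defined by the two charts have the same winding numbers around the components of $D\cap V_\beta$. They are thus homotopic in $V_\beta-D$.

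Finally, write $z_1=e^{2\pi iw_0}$, and let $\tilde g:\bH\to\tilde U$ be the lift of $w\mapsto(e^{2\pi iw},z')$ with $\tilde g(w_0)=x$. Then $\tilde g(w_0+k)=\delta_x^kx$. Lemma \ref{decay} applied to $h\circ\tilde g$ gives $|P_{\delta_x}h(x)|\leq|z_1|^{1/8}$, which implies the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

The function $\psi=\log|F|$ is plurisubharmonic on $U$, and there is $C_1\geq1$ such that
\begin{equation}\label{poles}
\psi\leq C_1\big(1+\max_{i\leq\ell}y_i\big).
\end{equation}
Locally on $U$, the map $F$ is the product of a holomorphic function and a nowhere vanishing lift of the embedding $X\hookrightarrow\bP^N$. The curvature forms of the bundles $\cO_X(D_i)$ are bounded with respect to the Fubini--Study metric on $X$. Hence there is a constant $C_2$ such that
\begin{equation}\label{laplace}
|\nabla^2(y_i\circ\varphi)|\leq C_2\,\nabla^2(\psi\circ\varphi)
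\end{equation}
as measures, for every holomorphic map $\varphi:\Delta\to U$ with $F\circ\varphi\not\equiv0$. Here $\nabla^2$ denotes the Laplacian.

By \eqref{poles}, a point where $\psi$ is large is close to some $D_i$. The difficulty is that the index $i$, and with it the meridian, might change very often along a disk. The classical length--area method provides a circle of definite radius on which one index works throughout.

\begin{prop}\label{circle}
Put $c=1/(4C_1)$. There is $r_0\in(0,\frac14)$ with the following property. Let $Y\geq2C_1$, and let $\varphi:\Delta\to U$ be a holomorphic map with $\psi(\varphi(0))=Y$ and $\psi\circ\varphi\leq2Y$. Then there are $i\leq\ell$ and $r\in[r_0,\frac14]$ such that $y_i\circ\varphi\geq cY$ on the circle $|\zeta|=r$.
\end{prop}

\begin{proof}
The constants below do not depend on $\varphi$ or $Y$. By Jensen's formula, the mass of $\nabla^2(\psi\circ\varphi)$ on $\{|\zeta|<\frac12\}$ is at most $2\pi Y/\log2$. Writing $v_i=y_i\circ\varphi$, we get from \eqref{laplace}
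\[ \int_{|\zeta|<1/2}|\nabla^2v_i|\leq C_3Y. \]
The function $u_i=\max(Y-v_i,0)$ is locally Lipschitz, with values in $[0,Y]$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $\{|\zeta|\leq\frac14\}$ and compactly supported in $\{|\zeta|<\frac12\}$. Integration by parts gives
\begin{align*}
\int\chi^2|\nabla u_i|^2&=\int\chi^2u_i\,\nabla^2v_i-2\int\chi u_i\,\nabla\chi\cdot\nabla u_i\\
&\leq C_3Y^2+\frac12\int\chi^2|\nabla u_i|^2+2Y^2\int|\nabla\chi|^2.
\end{align*}
Therefore $\sum_{i\leq\ell}\int_{|\zeta|<1/4}|\nabla u_i|^2\leq C_4Y^2$.

Let $o_i(r)$ be the oscillation of $u_i$ on the circle $|\zeta|=r$. By the Cauchy--Schwarz inequality, $o_i(r)^2\leq2\pi r^2\int_0^{2\pi}|\nabla u_i(re^{i\theta})|^2d\theta$ for almost every $r$. Hence
\[ \int_0^{1/4}\sum_{i\leq\ell}o_i(r)^2\,\frac{dr}{r}\leq2\pi C_4Y^2. \]
Choose $r_0$ so that $c^2\log\frac1{4r_0}>2\pi C_4$. Then there is $r\in[r_0,\frac14]$ such that $o_i(r)\leq cY$ for all $i\leq\ell$.

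By the maximum principle, $\psi\circ\varphi\geq Y$ at some point of this circle. At that point, \eqref{poles} gives an index $i$ with $v_i\geq Y/C_1-1\geq2cY$. As $2c\leq1$, the function $\min(v_i,Y)=Y-u_i$ is at least $2cY$ there. It is thus at least $cY$ on the whole circle.
\end{proof}

\textit{Proof of assertion (1).}
Let $\eta$ be given by Lemma \ref{lower}, and let $\varphi:\Delta\to U$ be holomorphic with $\lambda(\varphi(0))>\varepsilon$. Replacing $\varphi(\zeta)$ by $\varphi(t\zeta)$ and letting $t$ increase to $1$ at the end, we may assume that $\varphi$ is holomorphic near the closed disk. We have to bound
\[ M=\max_{|\zeta|\leq1}\ (1-|\zeta|)\max\big(\psi(\varphi(\zeta)),0\big). \]
We may assume that $M\geq\max(2C_1,2R/c)$. Let $\zeta_0$ be a point where the maximum is attained, and put $d=1-|\zeta_0|$ and $Y=\psi(\varphi(\zeta_0))$. Then $M=dY\leq Y$.

On the disk $|\zeta-\zeta_0|<d/2$ we have $1-|\zeta|>d/2$, and so $\psi\circ\varphi\leq2Y$. Proposition \ref{circle}, applied to $\zeta\mapsto\varphi(\zeta_0+d\zeta/2)$, gives an index $i$ and a circle $\Sigma\subset\Delta$, with center $\zeta_0$ and radius at least $r_0d/2$, on which
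\[ y_i\circ\varphi\geq cY\geq2R. \]
Lift $\varphi$ to $\tilde\varphi:\Delta\to\tilde U$. Since $\Sigma$ is connected, the map $x\mapsto\delta_x$ of Lemma \ref{cusp} takes a single value $\delta$ on $\tilde\varphi(\Sigma)$. This element is a meridian around $D_i$, and $\lambda(\varphi(0))>\varepsilon$. By Lemma \ref{lower}, we can choose $h\in\cB$ such that the holomorphic function $G=(P_\delta h)\circ\tilde\varphi$ satisfies
\[ |G(0)|\geq\eta,\qquad |G|\leq1\ \text{ on }\Delta. \]
By Lemma \ref{cusp}, we have $\log|G|\leq-cY/16$ on $\Sigma$, hence also inside $\Sigma$.

Put $b(\zeta)=(\zeta-\zeta_0)/(1-\bar\zeta_0\zeta)$ and $s=r_0/8$. The identity
\[ \zeta-\zeta_0=\frac{b(\zeta)(1-|\zeta_0|^2)}{1+\bar\zeta_0b(\zeta)} \]
shows that $|\zeta-\zeta_0|\leq4sd=r_0d/2$ when $|b(\zeta)|\leq s$. The maximum principle on the annulus $s<|b|<1$ now gives
\[ \log|G|\leq-\frac{cY}{16}\min\Big(1,\frac{\log(1/|b|)}{\log(1/s)}\Big)\quad\text{on }\Delta. \]
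We evaluate this at $0$. Since $\log(1/|b(0)|)=\log(1/|\zeta_0|)\geq d$ and $\log(1/s)\geq1\geq d$, we obtain
\[ M=dY\leq\frac{16}{c}\,\log\frac1s\,\log\frac1\eta. \]
This bound does not depend on $\varphi$. \qed

\medskip
\textit{Proof of assertion (2).}
Choose $w_0\in\bH$ with $\lambda(f(e^{2\pi iw_0}))>0$, and identify $\bH$ with $\Delta$ by $\zeta=(w-w_0)/(w-\bar w_0)$. Assertion (1), applied to $w\mapsto f(e^{2\pi iw})$, gives
\[ \log|F(f(e^{2\pi iw}))|\leq\frac{2C}{1-|\zeta|^2}=\frac{C\,|w-\bar w_0|^2}{2\im w\,\im w_0}. \]
For $0\leq\re w\leq1$ and $\im w\geq1$, the right-hand side is $O(\im w)$. Thus $|F(f(z))|$ is bounded by a power of $1/|z|$ near the origin, and the functions $F_j\circ f$ are meromorphic on $\Delta$. They are not all zero, so $f=[F_0\circ f:\dots:F_N\circ f]$ extends holomorphically to $\Delta$, with values in $X$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{borel}}

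Embed $U$ as a closed subvariety of an affine space and take its projective closure. By Hironaka's theorem, a sequence of blow-ups with centers at infinity yields a projective manifold $X$ in which $D=X-U$ has simple normal crossings. A large multiple of the hyperplane at infinity, minus a suitable exceptional divisor, is an effective ample divisor $B$ on $X$ with support $D$.

For $k$ large, $kB$ is very ample, and the given regular function belongs to $H^0(X,\cO_X(kB))$. Let $F_0,\dots,F_N$ be a spanning family of this space containing that function and the constant $1$. By Theorem \ref{criterion}, applied to the covering $\Omega\to U$, it is enough to bound $\lambda$ from below by a positive constant on each compact set $K\subset U$.

We first show that no meridian is trivial. Otherwise a disk $g:\Delta\to X$ with $g^{-1}(D)=\{0\}$ would lift over $\Delta^*$ to a map $g_1:\Delta^*\to\Omega$. Being bounded, $g_1$ extends holomorphically to $\Delta$. Since $g(0)\notin U$, the point $g_1(0)$ lies in $\partial\Omega$. Let $\rho$ be a negative plurisubharmonic function on $\Omega$ tending to $0$ at the boundary. Then $\rho\circ g_1$ extends to a subharmonic function on $\Delta$ which vanishes at the origin and is negative elsewhere. This contradicts the maximum principle.

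Now choose a compact set $\tilde K\subset\Omega$ whose image contains $K$. As $\Gamma$ acts freely and properly discontinuously, the Euclidean distances $|\gamma x-x|$, for $x\in\tilde K$ and $\gamma\neq1$, have a positive lower bound. The coordinate functions, divided by a constant, belong to $\cB$. This gives the required lower bound for $\lambda$ and proves Theorem \ref{main}.

By \cite[Theorem 1.5]{JK20}, all holomorphic maps from reduced algebraic varieties to $U$ are algebraic as soon as this holds for maps from smooth affine curves. Since $U$ is Picard hyperbolic, a map from such a curve extends to a holomorphic map from its smooth compactification to $X$. This extension is algebraic by Chow's theorem, and Corollary \ref{borel} follows. \qed

\subsection{Proof of Theorem \ref{holder}}

Let $U=\Omega/\Gamma$ be quasi-projective, and let $X$ be a smooth projective compactification with simple normal crossing boundary $D$. Consider a holomorphic map $f:\Delta^*\to U$ and a lift $\tilde f:\bH\to\Omega$ of $w\mapsto f(e^{2\pi iw})$.

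The function $-\rho\circ\tilde f$ is positive and superharmonic. Comparing it with the Green function of $\bH$, we find $c_1>0$ such that
\[ -\rho(\tilde f(w))\geq c_1\min\Big(1,\log\Big|\frac{w+i}{w-i}\Big|\Big)\geq\frac{2c_1\im w}{|w+i|^2}. \]
Hence $\dist(\tilde f(w),\partial\Omega)\geq c_2|w+i|^{-2/\alpha}$ for $\im w\geq1$, with $c_2>0$.

Apply Lemma \ref{forms} below to a point in the image of $f$, and put $G_j=g_j\circ\tilde f$. We may assume that $G_0\not\equiv0$. For a large integer $L$, all the functions $G_j(w)/(w+i)^L$ are bounded on the half-plane $\im w>1$.

Let $\tau\in\bC$ be such that $G_j-\tau G_0\not\equiv0$. The zeros of this function in the half-plane satisfy the Blaschke condition
\[ \sum\frac{\im w-1}{1+|w-i|^2}<\infty. \]
They are the zeros of the pull-back of $\sigma_j-\tau\sigma_0$, so they form a set invariant under $w\mapsto w+1$. An orbit at height $1+t$, with $t\geq1$, has at least $t$ points with $|\re w|\leq t$. It therefore contributes at least $1/3$ to the sum, and there are only finitely many such orbits.

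Consequently the meromorphic function $(\sigma_j/\sigma_0)\circ f$ on $\Delta^*$ is either constant, or takes each finite value only finitely often near the origin. By the classical big Picard theorem, it is meromorphic on $\Delta$. This holds for every $j$, so $f$ extends to a map $\Delta\to X$. Algebraicity follows as in the proof of Corollary \ref{borel}. \qed

\section{Appendix}

The following lemma combines two classical constructions: Poincar\'e series (see \cite{Kol95}) and the negatively curved volume forms of Carlson--Griffiths \cite{CG72} and Sakai \cite{Sak77}.

\begin{lem}\label{forms}
Let $X$ be a projective manifold and $D$ a simple normal crossing divisor such that $U=X-D$ is a quotient of a bounded domain $\Omega\subset\bC^n$. Let $x_0\in U$. There exist $m\geq1$ and sections $\sigma_0,\dots,\sigma_N$ of $m(K_X+D)$, not all vanishing at $x_0$, with the following properties. The rational map $[\sigma_0:\dots:\sigma_N]$ extends to an embedding of $X$. The pull-back of $\sigma_j$ to $\Omega$ is $g_j\,(dz_1\wedge\dots\wedge dz_n)^m$, where
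\[ |g_j|\leq C\dist(\cdot,\partial\Omega)^{-nm}. \]
\end{lem}

\begin{proof}
Let $J_\gamma$ be the Jacobian of $\gamma\in\Gamma$ and $dV$ the Euclidean volume form. The series $\sum_\gamma|J_\gamma|^2dV$ converges locally uniformly and defines a volume form on $U$ of finite total mass. In coordinates where $D=\{t_1\cdots t_l=0\}$, its density is plurisubharmonic off $D$. By the mean value inequality, this density is $O(|t_1\cdots t_l|^{-2})$. Thus, for $m\geq2$ and any polynomial $h$, the series $\theta_h=\sum_\gamma(h\circ\gamma)J_\gamma^m$ defines a section of $m(K_X+D)$.

Let $\tilde x_0\in\Omega$ lie over $x_0$. Choose $h$ with a prescribed $1$-jet at $\tilde x_0$, and with zero $1$-jet at the finitely many points $\gamma\tilde x_0$ such that $\gamma\neq1$ and $|J_\gamma(\tilde x_0)|\geq\frac12$. As $m\to\infty$, the $1$-jet of $\theta_h$ at $\tilde x_0$ tends to that of $h$. So for $m$ large, the rational map given by $|m(K_X+D)|$ is defined and immersive at $x_0$.

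Resolve the base locus of this linear system by a modification $X'\to X$ which is an isomorphism over $x_0$. Let $X'\to Z$ be the Stein factorization of the resulting morphism. Its fiber through $x_0$ is $\{x_0\}$, and the moving part of the linear system is the pull-back of an ample line bundle on $Z$. Let $A$ be a very ample divisor on $X$ avoiding $x_0$. The total transform of $A+D$ maps to a closed subset of $Z$ that misses the image of $x_0$. After replacing $m$ by a multiple, we therefore find a section $s$ of $m(K_X+D)-A-D$ with $s(x_0)\neq0$. Put $\sigma_j=s\,e_j\prod_is_i$, where $(e_j)$ is a basis of $H^0(X,\cO_X(A))$ and the product runs over all components of $D$.

It remains to prove the estimate. For $\kappa>0$, consider on $U$ the pseudo-volume form
\[ \Psi=\exp\Big(\kappa\sum_i\|s_i\|^{2/m}\Big)\Big(\sum_j|\sigma_j|^2\Big)^{1/m}. \]
Where $\Psi\neq0$, we have
\[ i\partial\bar\partial\log\Psi=\frac1m\,i\partial\bar\partial\log\sum_j|e_j|^2+\kappa\, i\partial\bar\partial\sum_i\|s_i\|^{2/m}. \]
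For $\kappa$ small, the right-hand side is a K\"ahler form on $U$. In the coordinates above, it dominates a positive multiple of
\[ \sum_{k\leq l}|t_k|^{2/m-2}\,i\,dt_k\wedge d\bar t_k+\sum_{k>l}i\,dt_k\wedge d\bar t_k, \]
while the density of $\Psi$ is $O(|t_1\cdots t_l|^{2/m-2})$. Hence $(i\partial\bar\partial\log\Psi)^n\geq c_3\Psi$ for some $c_3>0$.

Write the pull-back of $\Psi$ to $\Omega$ as $v\,dV$, and take a closed ball in $\Omega$ with center $p$ and radius $r$. At a point where $v(z)(r^2-|z-p|^2)^{n+1}$ attains its maximum on this ball,
\[ i\partial\bar\partial\log v\leq-(n+1)\,i\partial\bar\partial\log(r^2-|z-p|^2). \]
Taking determinants shows that the maximum is at most $C'r^2$, with $C'$ independent of the ball. Thus $v(p)\leq C'r^{-2n}$. Since $|g_j|^{2/m}\leq v$, the estimate follows by letting $r$ tend to $\dist(p,\partial\Omega)$.
\end{proof}

\end{document}
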